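\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\der}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\tilde f}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\im}{im}
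\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\title{The nonlinear elastic ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When an isotropic elastic body is perturbed anisotropically, the first order travel times of the two shear waves depend nonlinearly on the perturbation. We prove uniqueness for this nonlinear transform on inhomogeneous three-dimensional backgrounds, comparing a generic perturbation with any other one that satisfies a transversality condition. The singularities of the delay between the two shear waves determine 14 of the 21 elastic parameters up to one overall sign. This requires no convexity, and caustics are allowed. Under standard assumptions on the background, the three travel times determine the whole perturbation up to an infinitesimal change of coordinates in the pressure metric. In particular, the second order gauge of the linear elastic ray transform is absent. The proofs use the logarithmic singularities created by acoustic axes, Sard's theorem, and formal exponential integrals.
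\end{abstract}

\maketitle

\section{Introduction}

We study the recovery of weak elastic anisotropy from travel times in three dimensions. In an isotropic medium the two shear waves have the same speed. An anisotropic perturbation splits them, and to first order their travel times change by the integrals of the two eigenvalues of a $2\times2$ matrix. The first order inverse problem is therefore nonlinear.

Ilmavirta, Kykk\"anen and Saksala~\cite{IKS} obtained a linear model, the elastic ray transform, by integrating the matrix in place of its eigenvalues. For a homogeneous background they described its kernel by two differential operators, $H$ of order two and $K$ of order one. Their paper leaves open the nonlinear problem itself, the case of inhomogeneous backgrounds, and the physical meaning of the kernel.

We address all three questions. For generic perturbations the true first order travel times leave only the gauge $K$, and this gauge is the derivative of an exact invariance of travel times. Counting functions of three variables, the ambiguity drops from eight to three.

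The gain comes from the nonlinearity. At every point there are directions in which the two eigenvalues coincide. The rays tangent to these directions carry logarithmic singularities of the data, although the medium is smooth. We show that such a singularity determines the point where it was created and the shear anisotropy at that point.

\subsection{The travel time transform}

Let $M\subset\R^3$ be a compact connected domain with smooth boundary. Let $E$ be the $21$-dimensional space of real tensors with $f_{ijkl}=f_{jikl}=f_{klij}$. The formula
\begin{equation}
f[p,q]=\sum_{i,j,k,l}f_{ijkl}\,p_iq_jp_kq_l
\end{equation}
identifies $E$ with the space of biquadratic forms that satisfy $f[p,q]=f[q,p]$. The Christoffel matrix $\Gamma_f(p)$ is the matrix of the quadratic form $f[p,\cdot\,]$.

The \emph{background} is a known density normalized stiffness tensor field
\begin{equation}
a[p,q]=c_S^2\abs p^2\abs q^2+(c_P^2-c_S^2)\ip pq^2,
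\end{equation}
where $0<c_S<c_P$ are smooth functions on $M$. Its waves follow the metrics $g_S=c_S^{-2}\der x^2$ and $g_P=c_P^{-2}\der x^2$. A \emph{ray} is a unit speed geodesic $\gamma\colon[0,L]\to M$ that meets $\partial M$ exactly at its two endpoints, transversally. Unless stated otherwise, rays are those of $g_S$. They form a four-dimensional manifold $\cG$. Let $\pi\colon SM\to M$ be the unit sphere bundle of $g_S$. On the part of $SM$ swept out by rays we use the ray $\ell\in\cG$ and the time $t$ as coordinates.

A \emph{perturbation} is a field $f\in C^\infty(M;E)$. For $v\neq0$ and $\hat v=v/\abs v$, let $\lambda_P(x,v)=f(x)[\hat v,\hat v]$. Let $\lambda_+(x,v)\geq\lambda_-(x,v)$ be the eigenvalues of the \emph{shear block}, that is, of the restriction of $f(x)[\hat v,\cdot\,]$ to $v^\perp$. We define
\begin{equation}\label{eq:data}
T^P_f(\gamma)=\int_\gamma c_P^{-2}\lambda_P(\gamma,\dot\gamma)\,\der t,
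\qquad
T^\pm_f(\gamma)=\int_\gamma c_S^{-2}\lambda_\pm(\gamma,\dot\gamma)\,\der t
\end{equation}
on the rays of $g_P$ and $g_S$, respectively. Up to the factor $-\frac12$ these are the first order changes of the travel times; see Proposition~\ref{prop:first-order}.

Let $S_f$ be $c_S^{-2}$ times the trace-free part of the shear block. It is a section of a plane bundle over $SM$. In an orthonormal frame $e_1,e_2$ of $v^\perp$ we represent it by the complex number
\begin{equation}
S_f(x,v)=c_S^{-2}\,f(x)[\hat v,e_1+ie_2].
\end{equation}
The \emph{delay} between the two shear waves is then
\begin{equation}
\Delta_f(\gamma)\coloneqq T^+_f(\gamma)-T_f^-(\gamma)=\int_\gamma\abs{S_f}\,\der t.
\end{equation}
The function $S_f(x,\cdot\,)$ encodes $14$ of the $21$ components of $f(x)$; see Lemma~\ref{lma:pointwise}.

The zeros of $S_f$ are called \emph{acoustic axes}. An axis $(x,v)$ is \emph{conical} if the differential of $S_f(x,\cdot\,)$ at $v$ is invertible. We call $f$ \emph{regular} if $S_f$ and its restriction to $\partial SM$ are transversal to the zero section. Regular perturbations form an open and dense subset of $C^\infty(M;E)$.

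\subsection{Shear wave splitting}

Let $\Omega$ be the open set of those $(x,v)$ in the interior of $SM$ that lie on a ray along which $x$ has no conjugate point of multiplicity two. We call the background \emph{admissible} if $\Omega$ is dense in $SM$. This holds when $g_S$ is simple, meaning that the boundary is strictly convex and there are no trapped geodesics or conjugate points. In general, admissibility allows a non-convex boundary, some trapping, and any number of conjugate points of multiplicity one.

In all three theorems $\cF\subset C^\infty(M;E)$ is the residual set of regular perturbations constructed in Lemma~\ref{lma:generic}. It depends only on the background. The two perturbations are not assumed to be close to each other or to agree near the boundary.

\begin{theorem}[Proven in Section~\ref{sec:global}]\label{thm:global}
Let the background be admissible, let $f\in\cF$, and let $\tf$ be regular. If $\Delta_f-\Delta_{\tf}\in C^\infty(\cG)$, and in particular if $\Delta_f=\Delta_{\tf}$, then $S_{\tf}=S_f$ on $SM$ or $S_{\tf}=-S_f$ on $SM$.
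\end{theorem}

The conclusion is optimal, since $\Delta_f$ depends only on $\abs{S_f}$. It follows from a local statement that holds on every background. We call an acoustic axis \emph{visible} if it is conical, belongs to $\Omega$, and satisfies $\partial_tS_f\neq0$.

\begin{theorem}[Proven in Section~\ref{sec:local}]\label{thm:local}
Let $f\in\cF$, let $\tf$ be regular, and let $(x_0,v_0)$ be a visible axis of $f$. Suppose that $\Delta_f-\Delta_{\tf}$ is smooth in some neighborhood of the ray through $(x_0,v_0)$. Then $x_0$ has a neighborhood $U$ such that $S_{\tf}=\pm S_f$ on $\pi^{-1}(U)$, with a constant sign.
\end{theorem}

Thus an arbitrarily thin bundle of rays determines the shear anisotropy in all directions near an interior point, with no knowledge of the perturbation elsewhere along these rays.

\subsection{All polarizations}

For a vector field $W$ we define $KW\in C^\infty(M;E)$ by
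\begin{equation}\label{eq:K}
(KW)[p,q]=\tfrac12c_P^4\ip pq\,(\cL_Wg_P)(p,q),
\end{equation}
where $\cL$ is the Lie derivative. For constant $c_P$ this is a constant multiple of the operator $K$ of~\cite{IKS}. The metric $g_P$ is called \emph{solenoidally injective} if every smooth symmetric $2$-tensor field with zero integrals over its rays equals $\cL_Wg_P$ for a smooth $W$ vanishing on $\partial M$.

\begin{theorem}[Proven in Section~\ref{sec:all}]\label{thm:all}
Let $g_S$ and $g_P$ be simple and let $g_P$ be solenoidally injective. Let $f\in\cF$ and let $\tf$ be regular. The following are equivalent:
\begin{enumerate}
\item $T^P_{\tf}=T^P_f$, $T^+_{\tf}=T^+_f$ and $T^-_{\tf}=T^-_f$.
\item $\tf=f+KW$ for a smooth vector field $W$ with $W|_{\partial M}=0$.
\end{enumerate}
\end{theorem}

Solenoidal injectivity is known for simple metrics of non-positive curvature~\cite{Sh} and for an open and dense set of simple metrics that contains the real analytic ones~\cite{SU}. The theorem therefore covers a homogeneous background in any strictly convex domain.

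We make no claim about perturbations $f$ outside $\cF$ or about non-regular $\tf$, and we do not prove stability.

\subsection{Organization of the paper}

Section~\ref{sec:rationale} derives the transform, compares it with earlier work, and explains the gauge. In Section~\ref{sec:uniqueness} we deduce the three theorems from auxiliary results, of which the main one is Proposition~\ref{prop:separation}. Section~\ref{sec:singularities} computes the singularities of the delay and establishes a property that they have for generic perturbations. Section~\ref{sec:separation} uses this property to prove Proposition~\ref{prop:separation}. The purely algebraic proofs are collected in Section~\ref{sec:algebra}.

\section{Rationale and comparison to earlier work}\label{sec:rationale}

\subsection{First order travel times}

As in~\cite{IKS}, we model waves by the Hamiltonian flows of the eigenvalues of the Christoffel matrix. Formulas~\eqref{eq:data} are well known in seismology~\cite{CJ,JP,CP}. For completeness we derive the one for shear waves. The pressure wave is treated in the same way, with no condition on axes.

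\begin{proposition}\label{prop:first-order}
Let $\gamma$ be a ray of length $L$ that contains no acoustic axis of $f$ and whose endpoints are not conjugate. For small $\eps>0$, each shear wave of the medium $a+\eps f$ has a unique trajectory near $\gamma$ with the same endpoints. The two travel times are $L-\frac\eps2T_f^\pm(\gamma)+O(\eps^2)$.
\end{proposition}

\begin{proof}
Extend the coefficients smoothly past $\partial M$. For $\abs p=1$ and small $\eps$, the spectral subspace of the two lower eigenvalues of $\Gamma_{a+\eps f}(x,p)$ depends smoothly on $(x,p,\eps)$, and it equals $p^\perp$ at $\eps=0$. On this subspace $\Gamma_{a+\eps f}=c_S^2+\eps B$, where $B$ is smooth and equals the shear block of $f$ at $\eps=0$. The eigenvalues of $B$ are simple near $\gamma$. There the two shear eigenvalues are smooth functions
\[
\Lambda^\pm_\eps(x,p)=c_S^2\abs p^2+\eps\abs p^2\lambda_\pm(x,p)+O(\eps^2),
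\]
homogeneous of degree two in $p$. As the endpoints are not conjugate, the implicit function theorem gives a smooth family of trajectories of $\frac12\Lambda^\pm_\eps$ in $\{\Lambda_\eps^\pm=1\}$ that join them. The travel time is $\int p\cdot\der x$. With a prime denoting $\partial_\eps$, its derivative is
\[
\int(p'\cdot\dot x-\dot p\cdot x')\,\der t
=\frac12\int(p'\cdot\partial_p\Lambda_\eps^\pm+x'\cdot\partial_x\Lambda_\eps^\pm)\,\der t
=-\frac12\int\partial_\eps\Lambda_\eps^\pm\,\der t.
\]
At $\eps=0$ the vector $p$ is parallel to $\dot\gamma$ and $\abs p=c_S^{-1}$, which gives the claim.
\end{proof}

For regular $f$ the axes form a three-dimensional manifold, so almost every ray avoids them. On a simple background the first order travel times therefore determine the continuous functions~\eqref{eq:data}.

\subsection{Relation to other tomography problems}

The nonlinearity of shear wave travel times is usually removed by changing the data. One way is to include measured polarizations~\cite{SGK}. Another is to integrate the whole shear block, which leads to the mixed ray transform~\cite{Sh,dHSUZ,UZ} and to the elastic ray transform~\cite{IKS,KMS}. Those linear transforms have large kernels. Taking eigenvalues does not commute with integration, so~\eqref{eq:data} is not a function of them. Polarization tomography~\cite{NS} is also nonlinear, but its data are transport matrices and not travel times. We know of no earlier uniqueness theorem for~\eqref{eq:data} with inhomogeneous, fully anisotropic perturbations.

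For anisotropy of finite size there are travel time results within special classes, such as transversely isotropic media~\cite{dHUV} and elliptic planar media~\cite{ISS}. Full linearized scattering data, which include amplitudes and converted waves, determine a general perturbation of a homogeneous isotropic medium with no gauge~\cite{LMOSZ}.

Several ingredients of our proof have precedents. The use of an irreducible polynomial to pass from a small set of directions to all directions is taken from de~Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado~\cite{dHILV}. The residue~\eqref{eq:J} is a formal version of the integral between complex eigenvalue crossings in the Landau--Dykhne formula~\cite{JKP}. Lemma~\ref{lma:tangency} is a variant of the usual parametric transversality argument. The modules in Lemma~\ref{lma:independence} are modeled on the Brieskorn lattices used in the study of oscillatory integrals~\cite{Ma}.

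\subsection{The meaning of the gauge}

The gauge in Theorem~\ref{thm:all} changes coordinates for the pressure wave and leaves the shear waves alone. The planar counterpart of the following construction is in~\cite{ISS}.

\begin{proposition}\label{prop:gauge}
Let $\psi$ be a diffeomorphism of $M$ that fixes $\partial M$ pointwise and is $C^1$-close to the identity. There is a stiffness tensor field $a_\psi$ whose two shear waves follow $g_S$ and whose pressure wave follows $\psi^*g_P$. It has exactly the same boundary travel times as $a$. If $\psi_\eps$ is the flow of $W$, then $a_{\psi_\eps}=a-2\eps KW+O(\eps^2)$.
\end{proposition}

\begin{proof}
Let $G$ be the inverse of the matrix of $\psi^*g_P$, let $B=(G-c_S^2I)^{1/2}$, and set
\[
a_\psi[p,q]=c_S^2\abs p^2\abs q^2+\ip{Bp}q^2.
\]
This form is symmetric in $p$ and $q$. Its Christoffel matrix has the double eigenvalue $c_S^2\abs p^2$ and the simple eigenvalue $\ip{Gp}p$. At $\eps=0$ we have $B=(c_P^2-c_S^2)^{1/2}I$ and $2BB'=G'=-c_P^4\cL_Wg_P$. Hence the derivative of $a_{\psi_\eps}[p,q]$ is $\ip pq\ip{G'p}q=-2(KW)[p,q]$.
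\end{proof}

\section{Uniqueness results}\label{sec:uniqueness}

\subsection{Auxiliary results}

We write $D_f=\abs{S_f}^2$, which is a smooth function on $SM$. The first lemma concerns a single fiber, so in it $f\in E$, $c_S=1$, and $S_f$ is defined on the unit sphere.

\begin{lemma}[Pointwise algebra; proven in Section~\ref{sec:pointwise}]\label{lma:pointwise}
The following hold:
\begin{enumerate}
\item\label{pw:kernel} $S_f=0$ if and only if $f[p,q]=\mu\abs p^2\abs q^2+\ip pqA(p,q)$ for some $\mu\in\R$ and some symmetric bilinear form $A$. Both are uniquely determined by $f$.
\item\label{pw:axes} Every $f\in E$ has an acoustic axis. For each $v$ the map $f\mapsto S_f(v)$ is onto, and some $f\in E$ has a conical axis at $v$.
\item\label{pw:irreducible} There is an open and dense set $E_0\subset E$ with the following property. Let $f\in E_0$ and $b\in E$. If at some axis of $f$ the Taylor series of $D_f$ divides that of $D_b$, then $S_b=\sigma S_f$ for a constant $\sigma\in\R$.
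\end{enumerate}
\end{lemma}

A \emph{crossing} of a perturbation $f$ is an axis $z=(\ell,t)$ in the interior of a ray at which $\der S_f$ is onto and $\partial_tS_f\neq0$. Near a crossing the axes form a three-dimensional manifold, the \emph{sheet} of $z$. The projection $(\ell,t)\mapsto\ell$ maps the sheet diffeomorphically onto a hypersurface of $\cG$, the \emph{hypersurface} of $z$. A visible axis is a crossing, and $\pi$ is a local diffeomorphism on its sheet.

Center the coordinates $(\ell,t)$ at a crossing $z$. Then $D_f(0,t)=t^2U(t)$ with $U(0)>0$, and the Taylor series of $D_f$ has the square root
\begin{equation}\label{eq:sqrt}
\sqrt{D_f}=t\sqrt{U(t)}\,\sum_{n\geq0}\binom{1/2}n
\left(\frac{D_f(\ell,t)-D_f(0,t)}{t^2U(t)}\right)^n\in\R((t))[[\ell]].
\end{equation}
Here $\R((t))$ is the field of formal Laurent series. We take the coefficient of $t^{-1}$ and set
\begin{equation}\label{eq:J}
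J_z(f)=\Res_t\sqrt{D_f}\in\R[[\ell]].
\end{equation}
Each coefficient of $J_z(f)$ depends on finitely many derivatives of $f$ at $\pi(z)$.

\begin{lemma}[Logarithmic singularities; proven in Section~\ref{sec:log}]\label{lma:log}
Suppose that all axes of $f$ and $\tf$ on a ray $\ell_0$ are crossings and that their hypersurfaces coincide near $\ell_0$. If $\Delta_f-\Delta_{\tf}$ is smooth near $\ell_0$, then
\[
\sum_zJ_z(f)=\sum_{\tilde z}J_{\tilde z}(\tf),
\]
where the sums run over the crossings of $f$ and $\tf$ on $\ell_0$, respectively.
\end{lemma}

The next result says that, for generic $f$, the singularity created at one point cannot be imitated by any finite number of crossings at other points.

\begin{proposition}[Separation of crossings; proven in Section~\ref{sec:separation}]\label{prop:separation}
There is a residual set $\cF_0\subset C^\infty(M;E)$ with the following property. Let $z_0=(\ell_0,t_0)$ be a visible axis of $f\in\cF_0$. For $1\leq j\leq m$ let $z_j=(\ell_0,t_j)$ be a crossing of an arbitrary perturbation $f_j$. Assume that the sheets $Z_0,\dots,Z_m$ have the same hypersurface, that $\pi$ has constant rank on each of them, and that $Z_j=Z_0$ whenever $t_j=t_0$. Suppose that
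\begin{equation}\label{eq:matching}
J_{z_0}(\kappa f)=\sum_{j=1}^m\epsilon_jJ_{z_j}(f_j)
\end{equation}
for some signs $\epsilon_j$ and a smooth function $\kappa>0$ near $\pi(z_0)$. Then there is $j\geq1$ such that $Z_j=Z_0$ and the Taylor series of $D_f$ at $z_0$ divides that of $D_{f_j}$.
\end{proposition}

We can now define $\cF$. Fix a point $x_*\in\partial M$.

\begin{lemma}\label{lma:generic}
Let $\cF$ be the set of regular $f\in\cF_0$ that have the following properties:
\begin{enumerate}
\item\label{g:nonzero} $S_f(x,\cdot\,)\not\equiv0$ for every $x\in M$.
\item\label{g:irreducible} $f(x)\in E_0$ for all $x$ in an open and dense subset of $M$.
\item\label{g:boundary} On the unit circle of $T_{x_*}\partial M$, the function $v\mapsto f(x_*)[v,v]$ does not agree with any quadratic form.
\item\label{g:visible} If the background is admissible, the base points of the visible axes are dense in $M$.
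\end{enumerate}
Then $\cF$ is residual.
\end{lemma}

\begin{proof}
Regularity is an open condition. It is dense by Lemma~\ref{lma:pointwise}\eqref{pw:axes} and the transversality theorem, applied to the family $f+b$ with $b\in E$. Property~\eqref{g:nonzero} is open and dense because it asks $f$ to avoid a subspace of $E$ of codimension $14$. Property~\eqref{g:boundary} excludes a proper closed subspace.

For the other two properties let $B$ run through a countable basis of balls in the interior of $M$. The condition that $f(B)$ meets $E_0$ is open and dense, and this gives~\eqref{g:irreducible}. The condition that $f$ has a visible axis over $B$ is open by the implicit function theorem. We show that it is dense if the background is admissible.

Any $f$ has an axis over $B$. Choose $z=(x,v)\in\Omega$ very close to it. By Lemma~\ref{lma:pointwise}\eqref{pw:axes} we can add a small constant tensor so that $S_f(z)=0$. Let $b\in E$ have a conical axis at $v$. The determinant of the fiber differential of $S_{f+\eps b}$ at $z$ is a nonzero polynomial in $\eps$, so $z$ is a conical axis of $f+\eps b$ for small $\eps\neq0$. Finally we add a small multiple of $\varphi b_1$, where $\varphi(x)=0$, $\der\varphi(v)\neq0$ and $S_{b_1}(z)\neq0$. This makes the $t$-derivative at $z$ nonzero and changes nothing over $x$.
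\end{proof}

\subsection{Local uniqueness}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $Z_0$ be the sheet of $(x_0,v_0)$ and let $C$ be its hypersurface. We take $Z_0$ so small that all its points are visible, $\pi$ maps it diffeomorphically onto a connected open set $U$, and $\Delta_f-\Delta_{\tf}$ is smooth near $C$. The sets
\begin{equation}\label{eq:Mpm}
M_\pm=\{x\in M:S_{\tf}(x,\cdot\,)=\pm S_f(x,\cdot\,)\}
\end{equation}
are closed, and they are disjoint by Lemma~\ref{lma:generic}\eqref{g:nonzero}. It is therefore enough to show that $M_+\cup M_-$ meets every nonempty open subset of $U$. We replace $U$ by such a subset, and we may shrink it further whenever we wish. We shrink $Z_0$ and $C$ with it.

\emph{Step 1: reduction to finitely many sheets.}
The axes of $f$ form a compact three-dimensional manifold whose boundary lies over $\partial M$, and so do those of $\tf$. The critical points of their projections to $\cG$ are the axes at which $\partial_tS_f$, respectively $\partial_tS_{\tf}$, vanishes. By the area formula, the critical values and the images of the boundaries have three-dimensional Hausdorff measure zero. Choose $\ell_0\in C$ outside these sets. All axes of $f$ and $\tf$ on $\ell_0$ are then crossings. There are finitely many, and their sheets contain all axes on nearby rays.

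Near $\ell_0$ each of the corresponding hypersurfaces meets $C$ in a closed set, whose boundary relative to $C$ is nowhere dense. We move $\ell_0$ off these boundaries. Each hypersurface then either misses $\ell_0$ or coincides with $C$ near $\ell_0$. After shrinking we are left with sheets
\[
Z_j=\{z_j(\ell)=(\ell,t_j(\ell)):\ell\in C\},\qquad 0\leq j\leq m,
\]
where $Z_j$ belongs to $f_j\in\{f,\tf\}$ and $f_0=f$. The sheets of $f$ and of $\tf$ are listed separately even if they coincide. Shrinking again, we arrange that $\pi$ has constant rank on each $Z_j$, that each $t_j-t_0$ vanishes identically or nowhere, and that $f(U)\subset E_0$. At most one index $j\geq1$ has $Z_j=Z_0$, and that sheet belongs to $\tf$. By Lemma~\ref{lma:log},
\begin{equation}\label{eq:sheets}
J_{z_0(\ell)}(f)=\sum_{j=1}^m\epsilon_jJ_{z_j(\ell)}(f_j)\qquad\text{for all }\ell\in C,
\end{equation}
with $\epsilon_j=1$ for the sheets of $\tf$ and $\epsilon_j=-1$ for those of $f$.

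\emph{Step 2: recovery up to a factor.}
Proposition~\ref{prop:separation} with $\kappa=1$ shows that one of the sheets of $\tf$, say $Z_1$, equals $Z_0$. It also shows that the Taylor series of $D_f$ divides that of $D_{\tf}$ at every point of $Z_0$. We restrict these series to the fibers of $\pi$ and apply Lemma~\ref{lma:pointwise}\eqref{pw:irreducible}. This gives $S_{\tf}=\sigma(x)S_f$ over $U$. The function $\sigma$ is smooth because $S_f(x,\cdot\,)\not\equiv0$. It has no zeros because $\partial_tS_{\tf}\neq0$ on $Z_0$.

\emph{Step 3: the factor.}
We move the term $j=1$ of~\eqref{eq:sheets} to the left and get
\[
\Res_t\bigl((1-\abs\sigma)\sqrt{D_f}\bigr)=\sum_{j=2}^m\epsilon_jJ_{z_j(\ell)}(f_j).
\]
Suppose that $\abs\sigma\neq1$ at some point of $U$. At that point the identity has the form~\eqref{eq:matching} with $\kappa=\bigl|1-\abs\sigma\bigr|$, possibly after reversing all signs. None of $Z_2,\dots,Z_m$ equals $Z_0$, so this contradicts Proposition~\ref{prop:separation}. Hence $\sigma=\pm1$.
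\end{proof}

\subsection{Global uniqueness}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Theorem~\ref{thm:local} and Lemma~\ref{lma:generic}\eqref{g:visible}, the union of the sets~\eqref{eq:Mpm} is dense in $M$. They are closed and disjoint and $M$ is connected, so one of them equals $M$.
\end{proof}

\subsection{The remaining seven parameters}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose first that the data agree. Theorem~\ref{thm:global} gives $S_{\tf}=\pm S_f$. We divide the identity $T^P_{\tf}=T^P_f$ by the length of the ray and let the ray shrink to $x_*$. Since the boundary is strictly convex for $g_P$, this gives $\tf(x_*)[v,v]=f(x_*)[v,v]$ for all $v\in T_{x_*}\partial M$. If $S_{\tf}=-S_f$, then Lemma~\ref{lma:pointwise}\eqref{pw:kernel} applies to $f+\tf$. Then $2f(x_*)[v,v]=\mu\abs v^2+A(v,v)$ for unit tangent vectors, contrary to Lemma~\ref{lma:generic}\eqref{g:boundary}.

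Thus $S_{\tf}=S_f$, and
\[
(\tf-f)[p,q]=\mu\abs p^2\abs q^2+\ip pqA(p,q)
\]
with smooth $\mu$ and $A$. A difference of this form adds $\mu$ to $\lambda_\pm$ and adds $\mu+A(\hat v,\hat v)$ to $\lambda_P$. Hence $c_S^{-2}\mu$ integrates to zero over all rays of $g_S$. On a simple manifold a smooth function with this property vanishes (see~\cite{IM}), so $\mu=0$. It follows that
\begin{equation}\label{eq:TP}
T^P_{\tf}(\gamma)-T^P_f(\gamma)=\int_\gamma c_P^{-4}A(\dot\gamma,\dot\gamma)\,\der t.
\end{equation}
Solenoidal injectivity gives $c_P^{-4}A=\frac12\cL_Wg_P$ with $W|_{\partial M}=0$, that is, $\tf-f=KW$.

Conversely, adding $KW$ does not change the shear block. The integrand in~\eqref{eq:TP} is then $\frac{\der}{\der t}g_P(W,\dot\gamma)$, so the integral vanishes.
\end{proof}

\section{The singularities of the delay}\label{sec:singularities}

\subsection{Normal form and logarithmic terms}\label{sec:log}

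Let $z$ be a crossing of $f$ with hypersurface $C$. Choose coordinates $\ell=(y,\rho)\in\R^3\times\R$ on $\cG$, centered at the ray of $z$, such that $C=\{\rho=0\}$. We fix a smooth frame near $z$ and regard $S_f$ as a complex function.

The function $t\mapsto D_f(\ell,t)$ has a nondegenerate local minimum at a point $t(\ell)$. There $S_f$ is orthogonal to $\partial_tS_f$, so
\begin{equation}\label{eq:minimum}
S_f=i\,r(\ell)\,\frac{\partial_tS_f}{\abs{\partial_tS_f}}\qquad\text{at }t=t(\ell),
\end{equation}
with a smooth real function $r$ whose zero set is $C$. We have $\der r\neq0$ on $C$, since otherwise the image of $\der S_f$ would lie in $\R\,\partial_tS_f$. Thus $r=\pm\omega\rho$ with a smooth $\omega(\ell)>0$. The Morse lemma with parameters gives a function $s(\ell,t)$ with $\partial_ts>0$ and $s(\ell,t(\ell))=0$ such that
\begin{equation}\label{eq:normal}
D_f=\omega(\ell)^2(s^2+\rho^2).
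\end{equation}
In the coordinates $(y,\rho,s)$ the sheet is $\{\rho=s=0\}$.

The residue of a one-form with coefficient in $\R((t))[[\ell]]$ may be computed in $s$ instead of $t$. Indeed, exact forms have no residue, and both $s^n\der s$ for $n\neq-1$ and $s^{-1}\der s-t^{-1}\der t$ are exact. For a power series $G=\sum_nG_ns^n$, whose coefficients are power series in $\rho$, we write
\begin{equation}\label{eq:I}
\cI(G)=\Res_s\frac G{\sqrt{s^2+\rho^2}}=\sum_{n\geq0}\binom{-1/2}n\rho^{2n}G_{2n}.
\end{equation}
The map $\cI$ takes a homogeneous polynomial of degree $n$ in $(\rho,s)$ to a multiple of $\rho^n$.

\begin{proof}[Proof of Lemma~\ref{lma:log}]
Away from the crossings the integrands are smooth. Near a crossing we have $\abs{S_f}\,\der t=w(\ell,s)\sqrt{s^2+\rho^2}\,\der s$ with a smooth $w$. If $w_n(\ell)$ are the Taylor coefficients of $w$ in $s$, then
\begin{equation}\label{eq:Jseries}
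J_z(f)=\sum_{n\geq0}\binom{1/2}{n+1}w_{2n}(\ell)\rho^{2n+2}.
\end{equation}
Fix $N$ and a small $\delta>0$. We integrate over $\abs s\leq\delta$ and expand $w$ in $s$ up to degree $N$. The remainder contributes a $C^N$ function of $\ell$, because $s^{N+1}\sqrt{s^2+\rho^2}$ is of class $C^N$. The odd powers contribute nothing. The function
\[
s^{2n}\sqrt{s^2+\rho^2}-\binom{1/2}{n+1}\frac{\rho^{2n+2}}{\sqrt{s^2+\rho^2}}
\]
is the $s$-derivative of a polynomial in $(s,\rho)$ times $\sqrt{s^2+\rho^2}$. Moreover, the integral of $(s^2+\rho^2)^{-1/2}$ over $[-\delta,\delta]$ is $-\log\rho^2$ plus a smooth function. Hence, modulo $C^N$, the crossing contributes $-\log\rho^2$ times the part of~\eqref{eq:Jseries} with $2n\leq N$.

Let $F_N$ be the sum of these parts over the crossings of $f$, minus the corresponding sum for $\tf$. Then $F_N$ is smooth and $F_N\log\rho^2\in C^N$. Suppose that $F_N=\rho^nF$ with $F$ smooth and $n\leq N$. Then $\partial_\rho^n(F_N\log\rho^2)=n!\,F\log\rho^2+O(1)$, so $F$ vanishes on $C$. By induction $F_N=O(\rho^{N+1})$. Since $N$ is arbitrary, the claim follows.
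\end{proof}

\subsection{Generic tangency}\label{sec:tangency}

We show that for generic $f$ an identity of the form~\eqref{eq:matching} can be differentiated with respect to $f$, although nothing is known about how the $f_j$ depend on $f$.

We work in one chart of a fixed countable atlas of $\cG$. We extend the definition of $J_z(f)$ to all $z=(\ell,t)$ with $\partial_t^2D_f(z)>0$ by deleting the constant and linear terms of the Taylor series of $D_f$ before applying~\eqref{eq:sqrt}. At a crossing these terms vanish, so the definition is unchanged there. Let $J^k_z(f)$ be the truncation of $J_z(f)$ at degree $k$. By~\eqref{eq:sqrt} it is a smooth function of $z$ and of the jet of $f$ at $\pi(z)$ of some finite order $d=d(k)$.

Fix $k$, $m$ and signs $\epsilon_j$. Let $\cP$ be the space of $E$-valued polynomials on $\R^3$ of degree at most $d$. Consider the finite-dimensional parameter
\[
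\nu=(\ell,t_0,\dots,t_m,\kappa,b_1,\dots,b_m),
\]
where $b_j\in\cP$ and $\kappa$ is a real polynomial of degree at most $d$. On the open set where all terms are defined, put
\begin{equation}\label{eq:Phi}
\Phi(f,\nu)=J^k_{(\ell,t_0)}(\kappa f)-\sum_{j=1}^m\epsilon_jJ^k_{(\ell,t_j)}(b_j).
\end{equation}
We denote by $\partial_f\Phi$ the derivative with respect to $f$ in the directions $\cP$.

\begin{lemma}\label{lma:tangency}
There is a residual set $\cF_0\subset C^\infty(M;E)$ such that for all $f\in\cF_0$, and for all choices of the chart, $k$, $m$ and the signs,
\begin{equation}\label{eq:tangency}
\Phi(f,\nu)=0\quad\Longrightarrow\quad\im\partial_f\Phi(f,\nu)\subset\im\partial_\nu\Phi(f,\nu).
\end{equation}
\end{lemma}

\begin{proof}
There are countably many choices, so we fix one. The pairs $(f,\nu)$ that violate~\eqref{eq:tangency} form the union over $r$ of the locally closed sets
\[
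\{\Phi=0,\ \rank\partial_\nu\Phi\leq r,\ \rank(\partial_f\Phi,\partial_\nu\Phi)>r\}.
\]
This union is an $F_\sigma$ set. As $\nu$ ranges over a $\sigma$-compact space, its projection to $C^\infty(M;E)$ is also $F_\sigma$. It remains to show that the projection has empty interior.

Fix $f$ and let $\Psi(b,\nu)=\Phi(f+b,\nu)$ for $b\in\cP$. This is a smooth map of finitely many variables. Near a zero of $\Psi$ at which $\der\Psi$ has rank $r$, choose $r$ components of $\Psi$ with independent differentials. Their common zero set is a manifold $Y$ that contains all nearby zeros of $\Psi$. At each such zero of rank $r$ the tangent space of $Y$ is $\ker\der\Psi$. For every $r$, countably many such manifolds cover the zeros of rank $r$.

By Sard's theorem almost every $b\in\cP$ is a regular value of all the projections $Y\to\cP$. For such $b$, the space $\ker\der\Psi$ projects onto $\cP$ at every zero $(b,\nu)$. This is~\eqref{eq:tangency} for $f+b$.
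\end{proof}

\section{Separation of crossings}\label{sec:separation}

In this section we prove Proposition~\ref{prop:separation} with the set $\cF_0$ of Lemma~\ref{lma:tangency}. We first turn~\eqref{eq:tangency} into a statement about linear differential operators. We then test these operators on an exponential, and finally read off the position of the crossing from the phases. The last step uses the following lemma. It says that a formal exponential integral around $s=\pm i\rho$ remembers the values of its phase at these two points.

\begin{lemma}[Independence of phases; proven in Section~\ref{sec:independence}]\label{lma:independence}
Let $\KK\supset\C$ be a field. Let $p_0,\dots,p_m\in\KK[[\rho,s]]$ satisfy $p_j(0,0)=0$ and $\partial_sp_j(0,0)\neq0$, and define
\[
\cM_j=\{\cI(e^{p_j/h}g):g\in\KK[[\rho,s,h]]\}\subset\KK((h))[[\rho]].
\]
If $\cM_0\cap(\cM_1+\dots+\cM_m)\neq0$, then for some $j\geq1$ one of the two series $p_0(\rho,\pm i\rho)$ equals one of the two series $p_j(\rho,\pm i\rho)$.
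\end{lemma}

\subsection{The linearized identity}

Assume the hypotheses of Proposition~\ref{prop:separation}. We use the same coordinates $(y,\rho)$ on $\cG$ for all sheets. Near each $z_j$ we use its own coordinate $s$ from~\eqref{eq:normal}, and we write $\pi_j(y,\rho,s)$ for the base point. A \emph{period operator} of the sheet $Z_j$ is a map
\begin{equation}\label{eq:period}
u\varphi=\cI\bigl(w\cdot(\varphi\circ\pi_j)\bigr)\in\C[[y,\rho]],
\end{equation}
where $w\in\C[[y,\rho,s]]$ is fixed and $\varphi$ is a formal power series at $\pi(z_j)$. The coefficient of $\rho^n$ in $u\varphi$ is a linear combination over $\C[[y]]$ of the series $(\partial^\alpha\varphi)(\pi_j(y,0,0))$ with $\abs\alpha\leq n$.

For $b\in E$ and real $\varphi$, the derivative of $J_{z_j}(f_j)$ in the direction $\varphi b$ is
\begin{equation}\label{eq:variation}
\Res_t\frac{(\varphi\circ\pi)\re(S_b\overline{S_{f_j}})}{\sqrt{D_{f_j}}}
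\end{equation}
modulo a fixed space of dimension at most five, which accounts for the deleted linear terms. By~\eqref{eq:normal}, expression~\eqref{eq:variation} is a period operator of $Z_j$ applied to $\varphi$. Letting $j\geq1$ run through the sheets and $b$ through a basis of $E$, we obtain period operators $u_1,\dots,u_{21m}$.

We also need two period operators of $Z_0$. The derivative of $J_{z_0}(\kappa f)$ with respect to $\kappa$ is
\begin{equation}\label{eq:u0}
u_0\varphi=\Res_t\bigl((\varphi\circ\pi)\sqrt{D_f}\bigr)=O(\rho^2).
\end{equation}
Next choose $b_*\in E$ with $S_{b_*}(z_0)=i\partial_tS_f(z_0)$. The derivative of $J_{z_0}(\kappa f)$ when $f$ varies in the direction $\varphi b_*$ is, again modulo a fixed space of dimension at most five,
\begin{equation}\label{eq:ustar}
u_*\varphi=\Res_t\frac{((\kappa\varphi)\circ\pi)\re(S_{b_*}\overline{S_f})}{\sqrt{D_f}}
=\rho\,\beta(y)\,\varphi(\pi_0(y,0,0))+O(\rho^2),
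\qquad\beta(0)\neq0.
\end{equation}
The last formula follows from~\eqref{eq:minimum} and from $\cI(G)=G|_{s=0}+O(\rho^2)$.

Let $\cD=\C[[y]][\partial_y]$ be the ring of differential operators with formal coefficients. It is a Noetherian domain, because the associated graded ring is a polynomial ring over $\C[[y]]$. A \emph{test operator} is a map
\[
R\Bigl(\sum_nG_n(y)\rho^n\Bigr)=\sum_nR_nG_n,
\]
where $R_n\in\cD$ and only finitely many $R_n$ are nonzero.

We call $Z_j$ \emph{nondegenerate} if $\pi$ has rank three on it, as is the case for $Z_0$. For such a sheet we use $y$ as coordinates on $M$ near $\pi(z_j)$, by means of the map $y\mapsto\pi_j(y,0,0)$. Its period operators then take the form $u=\sum_n\rho^nu^{(n)}$ with $u^{(n)}\in\cD$. Let $I\subset\{0,\dots,21m\}$ be the set of indices $r$ for which $u_r$ belongs to a nondegenerate sheet. In particular $0\in I$.

\begin{lemma}\label{lma:annihilator}
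If a test operator $R$ satisfies $Ru_r=0$ for all $r\in I$, then $Ru_*=0$.
\end{lemma}

\begin{proof}
Assume first that $Ru_r=0$ for all $0\leq r\leq21m$. Fix $k$, and replace $\kappa$ and the $f_j$ by their Taylor polynomials of degree $d(k)$ at the respective base points. Then~\eqref{eq:matching} says that $\Phi(f,\nu)=0$. By Lemma~\ref{lma:tangency},
\[
\im u_*\subset\sum_{r=0}^{21m}\im u_r+V_k+(y,\rho)^{k+1}.
\]
Here $V_k$ is spanned by the derivatives of $\Phi$ with respect to $\ell,t_0,\dots,t_m$ and by the spaces of dimension at most five mentioned above. Its dimension is bounded independently of $k$.

The operator $R$ lowers the order of vanishing by at most a fixed number $N$. Hence $\im(Ru_*)\subset RV_k+(y)^{k+1-N}$ for every large $k$. Linearly independent power series have linearly independent truncations of high degree, so $Ru_*\in\cD$ has finite rank on $\C[[y]]$. Commutators with the functions $y_i$ preserve this property. For a nonzero element of $\cD$, a suitable iterated commutator is multiplication by a nonzero series, which has infinite rank. Therefore $Ru_*=0$.

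For the general case let $u$ be a period operator of a degenerate sheet $Z_j$. As $\pi$ has constant rank less than three on $Z_j$, there is a nonvanishing vector field $X$ in the variables $y$ that annihilates $\pi_j(y,0,0)$. We have
\[
Ru\varphi=\sum_\alpha a_\alpha(y)\,(\partial^\alpha\varphi)(\pi_j(y,0,0)),
\]
where the sum is finite, and $X$ acts only on the coefficients $a_\alpha$. The vectors $(X^na_\alpha)_\alpha$, $n\geq0$, lie in a free $\C[[y]]$-module of finite rank, so they are linearly dependent. Thus $ARu=0$ for some nonzero $A=\sum_nA_n(y)X^n\in\cD$. Repeating this for each $r\notin I$, we find a nonzero $A\in\cD$ such that the test operator $AR$ annihilates every $u_r$. The first part gives $ARu_*=0$. Since $\cD$ is a domain, $Ru_*=0$.
\end{proof}

\subsection{Testing with an exponential}

Let $\eta=(\eta_1,\eta_2,\eta_3)$ and $h$ be indeterminates, and let $\KK$ be the field of fractions of $\C[[y]][\eta]$. Consider the left $\cD$-module
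\[
\cV=\KK((h))\,e^{\eta\cdot y/h},
\]
in which $\partial_{y_i}$ acts on the coefficient as $\partial_{y_i}+\eta_i/h$. Let $A\in\cD$ be nonzero and of order $n$. Then $h^nA$ acts as multiplication by the principal symbol of $A$, which is a nonzero element of $\KK$, plus terms that raise the power of $h$. So $A$ is bijective on $\cV$ by a Neumann series. A Noetherian domain has a skew field of fractions~\cite[Chapter~2]{MR}, and $\cV$ is therefore a left vector space over the skew field $\cQ$ of fractions of $\cD$.

Consider the linear system
\begin{equation}\label{eq:system}
\sum_{r\in I}u_r^{(n)}\varphi_r=u_*^{(n)}e^{\eta\cdot y/h},\qquad n\geq0,
\end{equation}
for unknowns $\varphi_r\in\cV$. After clearing denominators on the left, a linear relation over $\cQ$ among the rows $(u_r^{(n)})_{r\in I}$ becomes a test operator that annihilates all $u_r$ with $r\in I$. By Lemma~\ref{lma:annihilator} the right-hand sides satisfy the same relation. So there is a $\cQ$-linear map from the span of the rows to $\cV$ that takes each row to its right-hand side. We extend it to $\cQ^I$. The images $\varphi_r$ of the basis vectors solve~\eqref{eq:system}.

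For a nondegenerate sheet let $\Pi_j(y,\rho,s)$ be the base point $\pi_j(y,\rho,s)$ written in the coordinates $y$ on $M$ chosen above. Then $\Pi_j(y,0,0)=y$. Put
\[
p_j=\eta\cdot(\Pi_j-y)\in\KK[[\rho,s]].
\]
We have $p_j(0,0)=0$. We also have $\partial_sp_j(0,0)\neq0$, because rays have nonzero velocity. The operators $u^{(n)}$ arise from~\eqref{eq:period} by Taylor expansion of $\varphi\circ\Pi_j$. For $\varphi=\psi e^{\eta\cdot y/h}\in\cV$ this gives
\[
e^{-\eta\cdot y/h}\sum_n\rho^nu^{(n)}\varphi
=\cI\Bigl(e^{p_j/h}\,w\sum_\alpha\frac{(\Pi_j-y)^\alpha}{\alpha!}\,\partial_y^\alpha\psi\Bigr).
\]
If $\psi\in h^{-N}\KK[[h]]$, the right-hand side belongs to $h^{-N}\cM_j$. We multiply~\eqref{eq:system} by $\rho^n$ and sum over $n$. For large $N$ we find that
\[
h^Ne^{-\eta\cdot y/h}\bigl(u_*e^{\eta\cdot y/h}-u_0\varphi_0\bigr)
\]
belongs both to $\cM_0$ and to the sum of the $\cM_j$ over the nondegenerate sheets with $j\geq1$. By~\eqref{eq:u0} and~\eqref{eq:ustar} its coefficient of $\rho$ is $h^N\beta\neq0$.

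Lemma~\ref{lma:independence} now applies. The $\eta_i$ are indeterminates and the series $\Pi_j$ are real. After taking complex conjugates if necessary, we obtain a nondegenerate sheet $Z_j$ with $j\geq1$ and a sign such that
\begin{equation}\label{eq:turning}
\Pi_0(y,\rho,i\rho)=\Pi_j(y,\rho,\pm i\rho)\qquad\text{in }\C[[y,\rho]]^3.
\end{equation}

\subsection{Locating the crossing}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Let $j$ be as in~\eqref{eq:turning}. The formal map in~\eqref{eq:turning} equals $y$ when $\rho=0$. Its differential at the origin therefore annihilates a vector $V_1+iV_2$, where $V_1,V_2\in T_{\ell_0}\cG$ satisfy $\der\rho(V_1)=1$ and $\der\rho(V_2)=0$. Separating real and imaginary parts on both sides of~\eqref{eq:turning}, we get
\[
\der\pi_0(V_1)=\der\pi_0(V_2+\partial_s)=0,
\qquad
\der\pi_j(V_1)=\der\pi_j(V_2\pm\partial_s)=0.
\]
The vectors $\der\pi_0(\partial_s)$ and $\der\pi_j(\partial_s)$ are nonzero and tangent to the ray. In particular $V_2\neq0$, so $V_1$ and $V_2$ are linearly independent. We identify $T_{\ell_0}\cG$ with the space of normal Jacobi fields along $\ell_0$. The identities above say that both $V_1$ and $V_2$ vanish at $t_0$ and at $t_j$. Since $z_0\in\Omega$, this forces $t_j=t_0$. By hypothesis we then have $Z_j=Z_0$.

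The two sheets now define the same coordinates on $M$. Let $\tau_0(\ell)$ and $\tau_j(\ell)$ be the formal values of $t$ at $s=i\rho$ for $f$ and at $s=\pm i\rho$ for $f_j$. Both have constant term $t_0$, and~\eqref{eq:turning} becomes $\pi(\ell,\tau_0(\ell))=\pi(\ell,\tau_j(\ell))$. Since $\partial_t\pi\neq0$, it follows that $\tau_0=\tau_j$.

By~\eqref{eq:normal} the Taylor series of $D_{f_j}$ vanishes at $t=\tau_j(\ell)$. In the coordinate $s$ of $f$ it therefore vanishes at $s=i\rho$. As it is real, it also vanishes at $s=-i\rho$. Hence it is divisible by $\omega^2(s^2+\rho^2)=D_f$.
\end{proof}

\section{Algebraic proofs}\label{sec:algebra}

\subsection{Pointwise algebra}\label{sec:pointwise}

We parametrize the unit sphere minus one point by $\zeta\in\C$. Put
\[
v(\zeta,\xi)=(\zeta+\xi,\,-i(\zeta-\xi),\,1-\zeta\xi),
\qquad
q(\zeta)=(1-\zeta^2,\,i(1+\zeta^2),\,-2\zeta).
\]
For the complex bilinear product we have $v\cdot v=(1+\zeta\xi)^2$ and $v\cdot q=q\cdot q=0$, and $q\cdot\bar q=2(1+\abs\zeta^2)^2$. After division by $1+\abs\zeta^2$, the vector $v(\zeta,\bar\zeta)$ becomes a real unit vector, and $q(\zeta)$ becomes $e_1+ie_2$ for an orthonormal frame of its orthogonal plane. Thus
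\[
S_f=\frac{Q_f(\zeta,\bar\zeta)}{(1+\abs\zeta^2)^4},
\qquad
Q_f(\zeta,\xi)=f[v(\zeta,\xi),q(\zeta)].
\]
The polynomial $Q_f$ has degree at most $6$ in $\zeta$ and at most $2$ in $\xi$.

\begin{proof}[Proof of Lemma~\ref{lma:pointwise}]
Claim~\eqref{pw:kernel}: The shear block of a tensor of the stated form is $\mu$ times the identity. This gives $S_f=0$ and determines $\mu$, and then also $A$. Conversely, let $S_f=0$. For orthonormal $p$ and $q$, the number $f[p,q]=\mu(p)$ does not depend on $q$. By symmetry $\mu(p)=\mu(q)$ when $p\perp q$. Any two directions have a common perpendicular, so $\mu$ is constant. The polynomial $f[p,q]-\mu\abs p^2\abs q^2$ vanishes on the real points of the irreducible quadric $\ip pq=0$, which are Zariski dense in it. It is therefore divisible by $\ip pq$, and the quotient is bilinear and symmetric.

Claim~\eqref{pw:axes}: If $f$ had no axis, the eigenspaces of $\lambda_+$ would form a continuous tangent line field on the sphere, which is impossible. For a real quadratic form $B$, the tensor
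\[
f_B[p,q]=B(p)\abs q^2+\abs p^2B(q)
\]
has $S_{f_B}=B(e_1+ie_2)$. At a given direction this takes every complex value as $B$ varies. For $B(q)=q_1q_3$ it equals $-2\zeta(1-\zeta^2)(1+\abs\zeta^2)^{-2}$, so there is a conical axis at $\zeta=0$. A rotation moves this axis to any given direction.

Claim~\eqref{pw:irreducible}: Let $E_0$ be the set of $f$ for which $Q_f$ is irreducible and has degrees exactly $6$ and $2$. The reducible bihomogeneous forms of a given bidegree form a Zariski closed set, so $E_0$ is open and dense if it is nonempty. For $B(q)=\frac12(q_1^2-q_2^2)$ and $f[p,q]=p_3^2q_3^2+f_B[p,q]$ we compute
\[
Q_f=(1+4\zeta^2+\zeta^4)(1+\zeta^2\xi^2)+2\zeta(1-4\zeta^2+\zeta^4)\,\xi.
\]
As a quadratic polynomial in $\xi$ it has coprime coefficients. Its discriminant is $-64\zeta^4(1+\zeta^4)$, which is not a square in $\C(\zeta)$. Hence this $f$ belongs to $E_0$.

Now let $f\in E_0$ and $b$ be as in the claim. The functions $D_f$ and $D_b$ are even, so we may assume that the axis is a point $\zeta_0$ of our chart. Let $Q_b^*(\zeta,\xi)=\overline{Q_b(\bar\xi,\bar\zeta)}$. In the ring $\C[[\zeta-\zeta_0,\xi-\bar\zeta_0]]$ the element $Q_f$ is not a unit, and by hypothesis it divides $Q_bQ_b^*$. Two coprime polynomials in two variables generate an ideal of finite codimension, whereas a proper principal ideal of this ring has infinite codimension. So the irreducible polynomial $Q_f$ divides $Q_b$ or $Q_b^*$ in $\C[\zeta,\xi]$.

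In the second case $Q_b=0$, because $Q_b^*$ has degree at most $2$ in $\zeta$. In both cases a comparison of degrees gives $Q_b=\sigma Q_f$ with $\sigma\in\C$. Replacing $(\hat v,e_1,e_2)$ by the equally oriented frame $(-\hat v,e_1,-e_2)$ conjugates both $S_f$ and $S_b$. Hence $\sigma$ is real.
\end{proof}

\subsection{Independence of phases}\label{sec:independence}

\begin{proof}[Proof of Lemma~\ref{lma:independence}]
Let $\cA=\KK[[\rho,h]]$. Each $\cM_j$ is an $\cA$-module. We first fix $j$ and write $p=p_j$ and $[g]=\cI(e^{p/h}g)$.

The $s$-derivative of $he^{p/h}g\sqrt{s^2+\rho^2}$ has no residue. This gives
\begin{equation}\label{eq:parts}
\bigl[(s^2+\rho^2)(\partial_sp)g\bigr]=-h\bigl[(s^2+\rho^2)\partial_sg+sg\bigr].
\end{equation}
Since $\partial_sp$ is a unit, it follows that
\begin{equation}\label{eq:modh}
[(s^2+\rho^2)g]\in h\cM_j\qquad\text{for all }g\in\KK[[\rho,s,h]].
\end{equation}
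By Weierstrass division every $g$ equals $a_0+a_1s+(s^2+\rho^2)(\partial_sp)g_1$ with $a_0,a_1\in\cA$. We replace the last term by a multiple of $h$ using~\eqref{eq:parts}, and repeat. The process converges $h$-adically in each coefficient of $\rho$, and it shows that $\cM_j=\cA\,[1]+\cA\,[s]$. In particular $\cM_j$ is finitely generated.

Let $\theta=h\rho\partial_\rho$ and $\cE=\rho\partial_\rho+s\partial_s$. Since $\cI$ preserves the degree of homogeneity,
\[
\theta[g]=[(\cE p)g+h\,\cE g].
\]
Thus $\theta$ preserves $\cM_j$, and modulo $h\cM_j$ it multiplies $g$ by $\cE p$. The operator $\theta$ commutes with $h$, and its commutator with an element of $\KK[[\rho]]$ is a multiple of $h$. For every $\theta$-invariant $\cA$-submodule $\cN$ of $\KK((h))[[\rho]]$, the quotient $\cN/h\cN$ is therefore a module over the commutative ring $\KK[[\rho]][X]$, with $X$ acting as $\theta$. Put
\[
q_j^\pm=(\cE p_j)(\rho,\pm i\rho)=\rho\frac{\der}{\der\rho}\,p_j(\rho,\pm i\rho),
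\qquad
\chi_j(X)=(X-q_j^+)(X-q_j^-).
\]
The series $\chi_j(\cE p_j)$ is divisible by $(s-i\rho)(s+i\rho)$. By~\eqref{eq:modh} we get $\chi_j(\theta)\cM_j\subset h\cM_j$. With $\cM'=\cM_1+\dots+\cM_m$ and $\chi=\chi_1\cdots\chi_m$, we also get $\chi(\theta)\cM'\subset h\cM'$.

The module $\cN=\cM_0\cap\cM'$ is nonzero, $\theta$-invariant, and finitely generated over the Noetherian ring $\cA$. By the Artin--Rees lemma~\cite[Chapter~10]{AM} there is $k$ such that
\[
h^k\cM_0\cap\cN\subset h\cN
\qquad\text{and}\qquad
h^k\cM'\cap\cN\subset h\cN.
\]
Hence both $\chi_0^k$ and $\chi^k$ annihilate $\cN/h\cN$. So does their resultant $r\in\KK[[\rho]]$, which lies in the ideal they generate. This means that multiplication by $r/h$ preserves $\cN$.

As $\cN$ is a nonzero, finitely generated and torsion-free $\cA$-module, $r/h$ is integral over $\cA$~\cite[Proposition~5.1]{AM}. The ring $\cA$ is integrally closed, so $r/h\in\cA$. Since $r$ does not depend on $h$, this forces $r=0$. Therefore $\chi_0$ and $\chi$ have a common root. That is, for some $j\geq1$ one of $q_0^\pm$ equals one of $q_j^\pm$. The corresponding series $p_0(\rho,\pm i\rho)$ and $p_j(\rho,\pm i\rho)$ have the same derivative and no constant term, so they are equal.
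\end{proof}

\end{document}
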